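\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{proposition}[lemma]{PROPOSITION}
\newtheorem{corollary}[lemma]{COROLLARY}
\newtheorem{theorem}[lemma]{THEOREM}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Rd}{{\R^d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ov}{\overline}
\newcommand{\I}{\mathcal I}
\newcommand{\Co}{\mathcal R}
\newcommand{\E}{\mathcal E}
\newcommand{\Seq}{\N^{<\N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capa}{cap}

\title{Positive entire solutions of semi-linear equations\\ beyond harmonic bounds\footnotetext{MSC2020: Primary 35J61, 35B08; Secondary 31B05, 53C21, 03E15, 35R11.\\
Keywords: semi-linear equation, entire solution, prescribed scalar curvature, analytic set, fractional Laplacian.}}
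\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the existence of entire solutions $u\ge0$, $u\not\equiv0$, to $Lu=\rho f(u)$ on $\Rd$, where $\rho\ge 0$ and $f$ is increasing. Bogdan and Hansen characterized the existence of solutions with a harmonic majorant. Here no bound is imposed.

For the Laplacian, $d\ge3$, and $f$ growing at least like a power $t^q$, $q>1$, we prove that the smooth coefficients $0\le\rho\le1$ admitting a solution form a complete analytic set, hence not a Borel set. Moreover, all solutions may disappear when $\rho$ is decreased. So no integral test or capacity condition characterizes solvability. In particular, the scalar curvatures of conformal metrics on $\Rd$ form a non-Borel set, whether or not completeness is required.

We also give necessary and sufficient conditions in two cases where this obstruction is absent: for the Laplacian with $\rho>0$ and convex~$f$, and for the fractional Laplacian with any locally bounded increasing absorption.
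\end{abstract}

\section{Introduction}

Our subject is the equation
\begin{equation}\label{main}
Lu=\rho f(u)\quad\text{on }\Rd,
\end{equation}
where $L$ is the Laplacian or the fractional Laplacian, $\rho\ge0$, and the function $f\colon[0,\infty)\to[0,\infty)$ is continuous and increasing with $f(0)=0$. For the Laplacian we always assume that $d\ge3$ and
\begin{equation}\label{growth}
f>0\text{ on }(0,\infty),\qquad \liminf_{t\to\infty}t^{-q}f(t)>0\quad\text{for some }q>1.
\end{equation}
Typical examples are $f(t)=t^q$ and $f(t)=e^t-1$. There are two basic questions.
\begin{itemize}
\item Problem A: Does (\ref{main}) have a solution $u\ge0$, $u\not\equiv0$, which lies below a harmonic function?
\item Problem B: Does (\ref{main}) have any solution $u\ge0$, $u\not\equiv0$?
\end{itemize}
Bogdan and Hansen \cite{BH} solved Problem A, in the much wider framework of balayage spaces. Roughly speaking, their condition is that the absorption have a finite Green potential once a thin set has been discarded. Problem~B contains a classical question of geometry, studied by Ni \cite{Ni}: which functions $R\le0$ on $\Rd$ are scalar curvatures of metrics conformal to the Euclidean one?

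We shall see that the answer to Problem B is very different in the following three settings.
\begin{itemize}
\item[\rm(i)] $L=\Delta$, and $\rho$ is allowed to have zeros.
\item[\rm(ii)] $L=\Delta$ and $\rho>0$.
\item[\rm(iii)] $L=-(-\Delta)^{\alpha/2}$, $0<\alpha<2\wedge d$.
\end{itemize}
The main result concerns (i). Let $\Co$ be the set of all $\rho\in C^\infty(\Rd)$ with $0\le\rho\le1$. It is a Polish space for locally uniform convergence of all derivatives. Let $\E$ be the set of all $\rho\in\Co$ for which Problem B, with $L=\Delta$, has a solution.

\begin{theorem}\label{main-thm}
Let $d\ge3$ and let $f$ satisfy {\rm(\ref{growth})}.
\begin{itemize}
\item[\rm(1)] $\E$ is a complete analytic subset of $\Co$. In particular, it is not a Borel set.
\item[\rm(2)] There are $\rho_0\le\rho_+$ in $\Co$ with $\rho_+\in\E$ and $\rho_0\notin\E$. The function $\rho_0$ vanishes on an unbounded connected open set, and the inequality $\Delta v\ge\rho_0f(v)$ has an entire solution $v\ge0$, $v\not\equiv0$.
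\end{itemize}
\end{theorem}

\begin{corollary}\label{curv}
Let $d\ge3$. The scalar curvatures of the smooth metrics $u^{4/(d-2)}|dx|^2$ on $\Rd$ form a complete analytic subset of $C^\infty(\Rd)$. So do the scalar curvatures of the complete metrics of this form. Both statements remain true if only curvatures with values in $[-1,0]$ are considered.
\end{corollary}

Let us spell out what Theorem \ref{main-thm} excludes. Take countably many Borel functions of $\rho$, such as integrals, capacities, eigenvalues, or values of solutions to Dirichlet problems on balls. Every condition formed from them by limits, series and countable quantifiers defines a Borel set. By (1), it is not equivalent to solvability. A condition may also ask, as in \cite{BH}, for the existence of some set or function for which an integral involving $\rho$ is finite. Such conditions persist when $\rho$ is decreased, and so they are excluded by (2).

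In settings (ii) and (iii) criteria do exist. For $\rho>0$ and convex $f$, Problem~B is solvable if and only if a capacity defined by test functions is strictly positive (Theorem \ref{cap-thm}). For powers this is equivalent to the finiteness of a Green potential for a Schr\"odinger operator (Corollary \ref{linear}). For the fractional Laplacian a criterion holds without positivity, convexity or growth assumptions (Theorem~\ref{riesz}). The heat operator, which is also covered by \cite{BH}, is not treated here.

The idea behind Theorem \ref{main-thm} is as follows. Our coefficients vanish on countably many infinite tubes. Each tube, taken alone, carries a solution which is fed from its far end. But we connect every tube infinitely often to a second tube, its \emph{detector}, in such a way that this feeding would make the solution infinite in the detector. Every detector has a detector of its own. Then a solution can be fed only along a route which changes tubes infinitely often, and we arrange these routes to be the branches of a given tree.

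Problem B starts with Keller \cite{Ke} and Osserman \cite{Os}, who treated constant $\rho$. For powers, Ni \cite{Ni} proved existence if $\rho=O(|x|^{-l})$ with $l>2$, and non-existence under lower bounds of slower decay. Refinements are due to Lin \cite{Li}, Cheng and Lin \cite{CL}, and Gladkov and Slepchenkov \cite{GS}, among many others. Cheng and Ni~\cite{CN} and Lair and Wood \cite{LW} work with coefficients whose zeros are enclosed by surfaces on which $\rho>0$. Under such a hypothesis every subsolution lies below a solution. Theorem \ref{main-thm}(2) shows that the hypothesis cannot be omitted. Necessary and sufficient conditions have been obtained when the size of $u$ is restricted: see \cite{GH} for bounded solutions of linear equations, \cite{BH} for harmonically bounded solutions, and \cite{BB} for bounded solutions in setting (iii). Non-positive scalar curvatures in a conformal class were characterized by Rauzy \cite{Ra} on compact manifolds and by Dilts and Maxwell \cite{DM} for asymptotically Euclidean metrics. Corollary \ref{curv} shows that no Borel characterization survives once the condition at infinity is dropped. The descriptive complexity of global solvability for ordinary differential equations was studied by Andretta and Marcone \cite{AM}.

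The paper is organized in this way. In Section \ref{sec:trees} we state the result on trees and derive Theorem \ref{main-thm} and Corollary \ref{curv} from it. Sections \ref{sec:max} and \ref{sec:domar} provide four estimates. The coefficients are constructed in Section \ref{sec:constr}, and their solutions are analyzed in Section \ref{sec:sol}. Sections \ref{sec:pos} and \ref{sec:riesz} deal with settings (ii) and (iii).

As in \cite{BH}, the words positive and increasing are meant in the weak sense. A \emph{solution for $\rho$} on an open set is a continuous function $u\ge0$ with $\Delta u=\rho f(u)$ in the sense of distributions. It is \emph{entire} if the set is $\Rd$. We write $B(x,r)$ for open balls and $N_r(E):=\{x\colon\dist(x,E)<r\}$. The Green operator of an open set $D$ is $G_D$, so that $\Delta G_D\nu=-\nu$, and $G:=G_\Rd$. Finally, $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$.

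\section{Trees and prescribed scalar curvature}\label{sec:trees}

Let $\Seq$ be the set of finite sequences in $\N$, including the empty sequence $\emptyset$. We write $s^\frown n$ for $s$ followed by $n$. A \emph{tree} is a non-empty set $T\subset\Seq$ which contains all initial segments of its elements. The trees form a closed subset of $\{0,1\}^{\Seq}$. A \emph{branch} of $T$ is an infinite sequence $s_0=\emptyset,s_1,s_2,\dots$ in $T$ in which each term extends the preceding one by one entry.

A subset $A$ of a Polish space is \emph{analytic} if it is a continuous image of a Borel subset of a Polish space. It is \emph{complete analytic} if, in addition, every analytic subset of $\N^\N$ is the preimage of $A$ under a continuous mapping. We need two classical facts (see \cite[14.2 and 27.1]{Kec}): complete analytic sets are not Borel, and the set of trees having a branch is complete analytic.

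The next theorem will be proved in Sections \ref{sec:max}--\ref{sec:sol}.

\begin{theorem}\label{tree-thm}
There exist $\rho_+\in\E$, vanishing on an unbounded connected open set, and a continuous mapping $T\mapsto\rho_T$ from the space of trees into $\Co$ such that, for every tree $T$, we have $\rho_T\le\rho_+$ and the following holds.
\begin{itemize}
\item[\rm(1)] If $T$ has no branch, then $0$ is the only entire solution for $\rho_T$.
\item[\rm(2)] If $T$ has a branch, then there are an entire solution $u$ for $\rho_T$, radii $r_n\ge1$ and points $\xi_n$ such that, for all $n\in\N$,
\[
r_{n+1}\ge2r_n,\qquad|\xi_n|\le2r_n,\qquad u\ge1\text{ on }B(\xi_n,r_n/10).
\]
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main-thm}]
The pairs $(\rho,u)\in\Co\times C(\Rd)$ such that $u$ is an entire solution for $\rho$ form a closed set, and $u\not\equiv0$ is an open condition. So $\E$ is analytic. By Theorem \ref{tree-thm}, its preimage under $T\mapsto\rho_T$ is the set of trees having a branch. This proves (1). For (2) take $\rho_0:=\rho_{\{\emptyset\}}$ and let $v\not\equiv0$ be an entire solution for~$\rho_+$.
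\end{proof}

\begin{proof}[Proof of Corollary \ref{curv}]
Let $q:=\frac{d+2}{d-2}$ and $f(t):=\frac{d-2}{4(d-1)}t^q$. For smooth $u>0$, the metric $u^{4/(d-2)}|dx|^2$ has scalar curvature $-\Delta u/f(u)$, which depends continuously on $u$. The metric is complete if and only if the distance it assigns to $0$ and $\partial B(0,n)$ tends to infinity with $n$. This is a Borel condition on $u$. Hence all the sets in question are analytic.

An entire solution $u\not\equiv0$ for $\rho\in\Co$ is strictly positive, by the strong minimum principle, and therefore smooth. By Theorem \ref{tree-thm}, $-\rho_T$ is the scalar curvature of a conformal metric if and only if $T$ has a branch. It remains to show that the solution $u$ in Theorem \ref{tree-thm}(2) defines a complete metric.

Fix $n$ and put $\tilde u(x):=r_n^{(d-2)/2}u(r_nx)$ and $\xi:=\xi_n/r_n$. Then $\Delta\tilde u\le\tilde u^q$, and $\tilde u\ge1$ on $B(\xi,1/10)$. Let $v$ solve $\Delta v=v$ on $\{1/10<|x-\xi|<5\}$ with the values $1$ on the inner and $0$ on the outer sphere. Then $0<v\le1$, so $v-\tilde u$ is subharmonic on $\{v>\tilde u\}$. Hence this set is empty. As $|\xi|\le2$, we get $\tilde u\ge c$ on $B(0,2)$, where $c>0$ depends only on $d$. Thus $u^{2/(d-2)}\ge c^{2/(d-2)}/r_n$ on $B(0,2r_n)$. Every curve crossing the shell $\{r_n<|x|<2r_n\}$ therefore has length at least $c^{2/(d-2)}$. These shells are disjoint, and completeness follows.
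\end{proof}

\section{Estimates from the maximum principle}\label{sec:max}

Let $\rho\ge0$ be continuous. We use the following standard facts (cf.\ \cite[Sections 4 and 5]{BH}). Solutions are subharmonic. A locally bounded sequence of solutions has a subsequence which converges locally uniformly to a solution. On a bounded Lipschitz domain there is a unique solution $u_\psi$ with given continuous boundary values $\psi\ge0$. It increases with $\psi$, and $|u_\psi-u_{\psi'}|\le\sup|\psi-\psi'|$.

If $H$ is an open half-space and $\psi\ge0$ is continuous with compact support in $\partial H$, we define $u_\psi$ as the increasing limit of the solutions on large half-balls, with boundary value $0$ on the spherical part. It lies between any one of these solutions and the Poisson integral of $\psi$. So it is a solution on $H$ which extends continuously by $\psi$ to $\partial H$. The last inequality above remains valid.

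The first lemma is the estimate of Keller and Osserman.

\begin{lemma}\label{KO}
There is $c_0\ge1$, depending only on $d$ and $f$, with the following property. Let $\ve,r\in(0,1]$ and let $u$ be a continuous real function on $B(x,r)$ such that $\Delta u\ge\ve f(u)$ on $\{u>0\}$. Then
\[
u(x)\le c_0(\ve r^2)^{-1/(q-1)}.
\]
\end{lemma}

\begin{proof}
Choose $c,t_1>0$ with $f(t)\ge ct^q$ for $t\ge t_1$. If $C$ is large, the function $w_0(y):=C(1/4-|y|^2)^{-2/(q-1)}$ satisfies $w_0\ge t_1$ and $\Delta w_0\le cw_0^q$ on $B(0,1/2)$. Then $w(y):=(\ve r^2)^{-1/(q-1)}w_0((y-x)/r)$ satisfies $w\ge t_1$ and $\Delta w\le\ve cw^q$ on $B(x,r/2)$. The set $\{u>w\}$ is relatively compact in this ball, and $u-w$ is subharmonic on it. So it is empty.
\end{proof}

The second one says that Problem A will have no solution for our coefficients.

\begin{lemma}\label{bounded}
If $\rho=1$ on a half-space, then $0$ is the only bounded entire solution.
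\end{lemma}

\begin{proof}
Let $u$ be an entire solution with $0<M:=\sup u<\infty$. The superharmonic function $M-u$ has infimum $0$. So $M-u=G(\rho f(u))$, by the Riesz decomposition and Liouville's theorem. The means of this potential over $\partial B(0,r)$ tend to $0$ as $r\to\infty$. Hence, for all large $r$, both $u\ge M/2$ and $\rho=1$ hold on at least a quarter of $\partial B(0,r)$. Since $f(M/2)>0$, this gives $G(\rho f(u))(0)=\infty$, a contradiction.
\end{proof}

Next we show that large values spread through a region where $\rho$ is small.

\begin{lemma}\label{spread}
Let $W$ be a connected open set, $B(y,1)\subset W$, let $E\subset W$ be compact and $M>0$. Then there are $A,\ve>0$ with the following property. If $\rho\le\ve$ on $W$, $\rho=0$ on $B(y,1)$, and $u$ is a solution for $\rho$ on $W$ with $u(y)\ge A$, then $u\ge M$ on $E$.
\end{lemma}

\begin{proof}
Let $B:=B(y,1/2)$. By Harnack's inequality, $u\ge c_1A$ on $\ov B$ with $c_1=c_1(d)>0$. Let $D$ be a smoothly bounded connected open set which is relatively compact in $W$ and contains $E\cup\ov B$. Put $g:=G_D1_B/\sup G_D1_B$ and
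\[
v:=c_1Ag-\ve f(c_1A)\,G_D1 .
\]
Then $v\le c_1A$, and $v\le u$ on $\partial D\cup\ov B$. On the open subset $\{v>u\}$ of $D\setminus\ov B$ we have $\Delta u\le\ve f(c_1A)=\Delta v$. So this set is empty. Since $g>0$ on $D$, we may choose first $A$ with $c_1Ag\ge M+1$ on $E$, and then $\ve$ with $\ve f(c_1A)G_D1\le1$.
\end{proof}

Clearly, the statement of Lemma \ref{spread} remains true if $A$ is increased or $\ve$ is decreased.

\section{Application of Domar's method}\label{sec:domar}

We fix an increasing smooth function $\chi\colon[0,\infty)\to[0,1]$ such that $\chi=0$ on $[0,1]$, $\chi=1$ on $[2,\infty)$, and
\[
\chi(1+s)=\exp(-s^{-1/(2d)}),\qquad 0<s\le1/2.
\]
It describes the wall of a tube. Harnack's inequality controls a solution inside the tube, and Lemma \ref{KO} controls it outside. Both bounds blow up at the wall. We cross the wall by an argument of Domar \cite{Do}. Let $x':=(x_2,\dots,x_d)$.

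\begin{lemma}\label{domar}
For every $A>0$ there is $M>0$ such that every solution $u$ for $\rho(x)=\chi(|x'|)$ on $B(0,10)$ with $u(0)\le A$ satisfies $u\le M$ on $\ov{B(0,3)}$.
\end{lemma}

\begin{proof}
The constants below depend only on $A$, $d$ and $f$. Let $x\in B(0,8)$ and $\delta:=\bigl||x'|-1\bigr|$. The function $u$ is harmonic where $|x'|<1$. For such $x$, Harnack's inequality, applied along the axis and then in the unit ball centered at $(x_1,0)$, yields $u(x)\le C\delta^{1-d}$. If $|x'|>1$, let $r:=(\delta\wedge1)/2$. Then $\rho\ge\chi(1+r)$ on $B(x,r)$, so that $u(x)\le c_0(\chi(1+r)r^2)^{-1/(q-1)}$. In both cases $\log^+u(x)\le C\delta^{-1/(2d)}$. Hence there is $C_*>0$ such that
\[
|\{x\in B(0,8)\colon u(x)>e^{k-1}\}|\le C_*k^{-2d},\qquad k\ge2.
\]
Define $r_k$ by $|B(0,r_k)|=e^3C_*k^{-2d}$. Then $r_k$ is a multiple of $k^{-2}$, and we can fix $k_0\ge2$ with $\sum_{k\ge k_0}r_k<1$.

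Let $k\ge k_0$, $x\in B(0,4)$ and $u(x)\ge e^k$. Then $u\ge e^{k+1}$ at some point of $B(x,r_k)$. Otherwise the mean value inequality would give
\[
e^k\le u(x)\le e^{k-1}+e^{-3}e^{k+1}<e^k .
\]
If $u\ge e^{k_0}$ at a point of $\ov{B(0,3)}$, iteration shows that $u$ is unbounded on $B(0,4)$, which is impossible. So $M:=e^{k_0}$ has the required property.
\end{proof}

\section{Construction of the coefficients}\label{sec:constr}

\subsection{A directed graph}

The tubes will be indexed by $\I:=\Seq\times\N_0$. On $\I$ we introduce arrows of two kinds,
\[
(s,k+1)\to(s,k)\qquad\text{and}\qquad(s,0)\to(s^\frown n,0),
\]
where $s\in\Seq$, $k\in\N_0$, $n\in\N$. We call $(s,k+1)$ the \emph{detector} of $(s,k)$.

Let $a_j\to b_j$, $j\in\N$, be a list of arrows in which every arrow of the first kind occurs infinitely often and every arrow of the second kind occurs exactly once. We arrange that, for $s\ne\emptyset$, the arrow of the second kind ending at $(s,0)$ precedes all arrows starting at $(s,0)$. (For instance, place the arrows of the second kind at the odd $j$, ordered by the sum of the entries of $s^\frown n$.) The numbers $j$ will be called \emph{gates}. Each $b\in\I$ equals $b_j$ for infinitely many $j$, and for all but at most one of these gates $a_j$ is the detector of $b$.

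For a tree $T$ let
\[
\I_T:=T\times\N_0,\qquad J_T:=\{j\in\N\colon b_j\in\I_T\}.
\]
If $j\in J_T$, then also $a_j\in\I_T$. A directed path uses only finitely many arrows of the first kind. Therefore:
\begin{equation}\label{paths}
\text{If $T$ has no branch, then $\I_T$ contains no infinite directed path.}
\end{equation}

\subsection{Tubes, necks and bridges}

We identify $\R^3$ with $\R^3\times\{0\}\subset\Rd$. Balls and neighborhoods are always taken in $\Rd$. Fix an injection $p\colon\I\to100\N$ and numbers $z_j$ with
\[
z_1\ge1000,\qquad z_{j+1}\ge2z_j,\qquad z_j\ge p(a_j).
\]
For $a\in\I$ let $\ell_a:=\{(z,p(a),0)\colon z\ge0\}$, a half-line with end point $o_a:=(0,p(a),0)$. For each gate $j$ we define
\[
n_j:=(z_j,p(b_j),0),\quad y_j:=(z_j+20,p(b_j),0),\quad w_j:=(z_j+40,p(a_j),-z_j).
\]
The \emph{bridge} $\Gamma_j$ is the union of the ball $\ov{B(w_j,z_j/10)}$ and the polygonal arc with the consecutive vertices
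\[
(z_j+40,p(b_j),0),\quad(z_j+40,p(b_j),20),\quad(z_j+40,p(a_j),20),\quad w_j .
\]
The arc starts on $\ell_{b_j}$, passes above the other half-lines, and crosses $\ell_{a_j}$. (The ball is needed only for the completeness in Corollary \ref{curv}.) Further, let
\begin{gather*}
S_j:=\ov{B(n_j,3)}\cap\{x_1=z_j\},\qquad D_j:=N_3(\ell_{b_j})\cap\{x_1<z_j+20\},\\
H_j:=\{x_1<3z_j/2\},\qquad H_\infty:=\Rd .
\end{gather*}
Moving outwards in the \emph{tube} $N_3(\ell_{b_j})$, we thus meet first the cross-section $S_j$, then the point $y_j$, and then the bridge $\Gamma_j$.

The half-lines have mutual distances at least $100$. The sets $N_{10}(\Gamma_j)$, $B(n_j,6)$ and $B(y_j,10)$ are pairwise disjoint and lie in the slab $\{|x_1-z_j|<z_j/5\}$. These slabs are disjoint. The $j$th one lies in $H_j$, and the later ones lie outside $\ov H_j$. In particular, the family of all tubes and all sets $N_3(\Gamma_j)$ is locally finite. Moreover,
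\begin{equation}\label{meet}
x\in\ov{N_3(\Gamma_j)}\cap\ov{N_3(\ell_c)}\quad\Longrightarrow\quad c\in\{a_j,b_j\}\ \text{ and }\ |x_1-z_j-40|\le3 .
\end{equation}

Let $1=\ve_0\ge\ve_1\ge\dots$ and $1=\eta_0\ge\eta_1\ge\dots$ be strictly positive numbers, to be chosen in Section \ref{sec:par}. They determine the following smooth functions with values in $[0,1]$.

For $a\in\I$, we take a smooth function $\tau_a$ which is $0$ on $N_1(\ell_a)$, is $1$ outside $N_2(\ell_a)$, and equals $\chi(\dist(\cdot,\ell_a))$ on $\{x_1\ge1\}$. We insert a \emph{neck} at every gate $j$ with $b_j=a$. That is, we choose a cutoff function $\kappa_j\in C_c^\infty(B(n_j,6))$, equal to $1$ on $B(n_j,5)$, and replace $\tau_a$ on $B(n_j,6)$ by
\[
(1-\kappa_j)\tau_a+\kappa_j\,\chi(\dist(\cdot,\ell_a)/\eta_j).
\]
The resulting function is called $\sigma_a$. It is still $1$ outside $N_2(\ell_a)$. It vanishes on $N_{\eta_j}(\ell_a)\cap B(n_j,6)$, and
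\begin{equation}\label{plug}
\sigma_{b_j}=1\text{ on }B(n_j,5)\setminus Q_j,\qquad\text{where }Q_j:=N_{2\eta_j}(\ell_{b_j})\cap B(n_j,5).
\end{equation}
For each gate $j$ we take a smooth $\beta_j$ with $\ve_j\le\beta_j\le1$ which equals $\ve_j$ on $N_1(\Gamma_j)$ and $1$ outside $N_2(\Gamma_j)$. Now we define
\begin{equation}\label{def-rho}
\rho_T:=\prod_{a\in\I_T}\sigma_a\cdot\prod_{j\in J_T}\beta_j,\qquad\rho_+:=\sigma_{(\emptyset,0)} .
\end{equation}
On a bounded set only finitely many of the functions $\sigma_a$, $\beta_j$ differ from $1$. Hence $\rho_T\in\Co$, and the mapping $T\mapsto\rho_T$ is continuous. Of course, $\rho_T\le\rho_+$, and $\rho_T=1$ on the half-space $\{x_3>22\}$.

\subsection{Choice of the parameters}\label{sec:par}

The choice is recursive and does not depend on $T$. Throughout,
\[
C_j:=c_0\,\ve_j^{-1/(q-1)},\qquad j\in\N_0 .
\]
Let $A_0:=1$. Let $j\in\N$ and suppose that $\ve_i,\eta_i,A_i$ are known for $i<j$. Denote by $I_j$ the segment from $y_j$ to $(z_j+40,p(b_j),0)$. The open set
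\[
W_j:=\bigl(N_{\eta_{j-1}}(\ell_{a_j})\cap H_j\bigr)\cup N_1(\Gamma_j)\cup N_1(I_j)\subset H_j
\]
is connected. It contains $B(y_j,1)$ and the compact set
\[
E_j:=\bigl(\ell_{a_j}\cap\{x_1\le z_j\}\bigr)\cup\ov{B(w_j,z_j/10)} .
\]
We make three choices, in this order.
\begin{itemize}
\item[\rm(a)] We take $\ve_j\le\ve_{j-1}$ and $A_j$ such that Lemma \ref{spread} holds for $W_j$, $y_j$, $E_j$ and $M=A_{j-1}$. Keeping $\ve_j$ fixed, we increase $A_j$ so that $A_j\ge\max(A_{j-1},C_j)+1$.
\item[\rm(b)] We take $M_j\ge C_j$ such that Lemma \ref{domar} holds with $A=A_j$ and $M=M_j$.
\item[\rm(c)] We take $\eta_j\le\eta_{j-1}$ so small that $f(M_j)\,G1_{Q_j}\le1$ on $\Rd$. This is possible because $|Q_j|\to0$ as $\eta_j\to0$.
\end{itemize}

Let us record the effect of these choices. Fix a tree $T$ and, for $j\in\N_0$, put
\[
P_j:=\Rd\setminus\Bigl(\bigcup_{a\in\I_T}N_3(\ell_a)\ \cup\bigcup_{k\in J_T,\,k>j}N_3(\Gamma_k)\Bigr).
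\]
For $m\in\N\cup\{\infty\}$, we call $u\in C(\ov H_m)$ \emph{$m$-admissible} if $u$ is a solution for $\rho_T$ on $H_m$ which vanishes on $\partial H_m\setminus\bigcup_{a\in\I_T}N_1(\ell_a)$. The $\infty$-admissible functions are just the entire solutions.

\begin{proposition}\label{gates}
Let $u$ be $m$-admissible.
\begin{itemize}
\item[\rm(1)] For every $j\in\N_0$, we have $u\le C_j$ on $P_j\cap H_m$.
\item[\rm(2)] If $j\in J_T$, $j\le m$ and $u(y_j)\ge A_j$, then $u\ge A_{j-1}$ on $E_j$.
\item[\rm(3)] If $j\in J_T$, $j\le m$ and $u(y_j)\le A_j$, then $u\le M_j$ on $D_j$ and $u\le c_0+1$ on~$S_j$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Let $x\in P_j\cap H_m$. On $B(x,1)$, the only factors in (\ref{def-rho}) which can differ from $1$ are the $\beta_k$ with $k\le j$, and at each point at most one of them does. So $\rho_T\ge\ve_j$ there. Extended by $0$ outside $H_m$, the function $u$ is continuous on $B(x,1)$. Lemma \ref{KO} yields $u(x)\le C_j$.

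(2) Since $a_j\ne b_j$, the necks of $\sigma_{a_j}$ in $H_j$ belong to gates $i<j$, and for these $\eta_i\ge\eta_{j-1}$. Thus $\sigma_{a_j}=0$ on $N_{\eta_{j-1}}(\ell_{a_j})\cap H_j$. Moreover, $\beta_j=\ve_j$ on $N_1(\Gamma_j)$ and $\sigma_{b_j}=0$ on $N_1(I_j)$. Hence $\rho_T\le\ve_j$ on $W_j$ and $\rho_T=0$ on $B(y_j,1)$. The claim follows from (a).

(3) On $B(y_j,10)$ we have $\rho_T=\chi(\dist(\cdot,\ell_{b_j}))$. So $u\le M_j$ on $\ov{B(y_j,3)}$, by (b). The remaining part of $\partial D_j$ lies in $P_j$, where $u\le C_j\le M_j$. By the maximum principle, $u\le M_j$ on $D_j$, and in particular on $Q_j$. Let $g:=f(M_j)G1_{Q_j}$. Then $0\le g\le1$, by (c). Since $\rho_T=\sigma_{b_j}$ on $B(n_j,5)$, (\ref{plug}) shows that
\[
\Delta(u-g)=\rho_Tf(u)+f(M_j)1_{Q_j}\ge f(u)\quad\text{on }B(n_j,5).
\]
For $x\in S_j$ we may therefore apply Lemma \ref{KO} to $u-g$ on $B(x,1)$, with $\ve=1$. We obtain $u(x)\le c_0+1$.
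\end{proof}

\section{Solutions for the coefficient of a tree}\label{sec:sol}

We keep the tree $T$ fixed. Given an $m$-admissible function $u$, a gate $j\in J_T$ with $j\le m$ is called \emph{active} if $u(y_j)>A_j$. By Proposition \ref{gates}(3), large values of $u$ cannot pass through the cross-section $S_j$ of a gate which is not active. We first describe the regions which are cut off by these cross-sections.

Let $b\in\I_T$ and $j\in\N_0$. We write $(b,j)\prec k$ if there are gates $k_1,\dots,k_n\in J_T$, $n\ge1$, such that
\[
j<k_1<\dots<k_n=k,\qquad b\in\{a_{k_1},b_{k_1}\},\qquad b_{k_i}\in\{a_{k_{i+1}},b_{k_{i+1}}\}\ \text{ for }i<n.
\]
In this case $b_k$ is reached from $b$ by a directed path in $\I_T$, possibly of length zero, whose arrows occur at gates larger than $j$. Clearly, $(b,j)\prec k$ and $(b_k,k)\prec k'$ imply $(b,j)\prec k'$.

Let $\lambda(b,j)$ be the least $k>j$ with $b_k=b$, and let
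\[
F(b,j):=\{k\in J_T\colon a_k=b,\ j<k<\lambda(b,j)\}.
\]
Let $F^*(b,j)$ be the smallest set which contains $F(b,j)$ and, with each of its elements $k$, the set $F(b_k,k)$. We define the open sets
\begin{gather*}
Z(b,j):=N_3(\ell_b)\cap\{x_1<z_{\lambda(b,j)}\},\qquad Z_k:=N_3(\ell_{b_k})\cap\{z_k<x_1<z_{\lambda(b_k,k)}\},\\
\Omega(b,j):=Z(b,j)\cup\bigcup_{k\in F^*(b,j)}\bigl(Z_k\cup N_3(\Gamma_k)\bigr).
\end{gather*}

\begin{lemma}\label{regions}
Let $b\in\I_T$ and $j\in\N_0$.
\begin{itemize}
\item[\rm(1)] Each point of $\partial\Omega(b,j)$ lies in $P_j$ or in a set $S_k$ with $(b,j)\prec k$.
\item[\rm(2)] If $T$ has no branch, then $\Omega(b,j)$ is bounded.
\item[\rm(3)] $\Rd$ is covered by $P_0$, the sets $S_k$, $k\in J_T$, and the sets $\Omega(a,0)$, $a\in\I_T$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\Omega:=\Omega(b,j)$ and $F^*:=F^*(b,j)$.

(1) The relation $(b,j)\prec i$ holds for $i=\lambda(b,j)$, and for $i=k$ and $i=\lambda(b_k,k)$ whenever $k\in F^*$. Let $x\in\partial\Omega$ lie in none of the corresponding sets $S_i$. By local finiteness, $x$ is in the closure of one of the sets forming $\Omega$, and $x\notin\Omega$.

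Suppose first that $x$ is in the closure of $Z(b,j)$ or of some $Z_k$, $k\in F^*$. Then $x$ has distance exactly $3$ from the respective half-line, so it lies in no tube. Assume that $x\in N_3(\Gamma_i)$ with $i\in J_T$, $i>j$. In the case of $Z(b,j)$, (\ref{meet}) gives $i<\lambda(b,j)$ and $b\in\{a_i,b_i\}$, hence $a_i=b$ and $i\in F(b,j)$. In the case of $Z_k$, it gives $k\le i<\lambda(b_k,k)$ and $b_k\in\{a_i,b_i\}$, hence $i=k$ or $i\in F(b_k,k)$. In both cases $i\in F^*$, which contradicts $x\notin\Omega$. Thus $x\in P_j$.

Suppose next that $x\in\partial N_3(\Gamma_k)$ with $k\in F^*$. Then $x$ lies in no set $N_3(\Gamma_i)$. Assume that $x\in N_3(\ell_c)$, and use (\ref{meet}) again. If $c=b_k$, then $x\in Z_k$. If $c=a_k$, then $x\in Z(b,j)$ in case $k\in F(b,j)$, and $x\in Z_i$ in case $k\in F(b_i,i)$ with $i\in F^*$. All this contradicts $x\notin\Omega$. So $x\in P_j$.

(2) The sets $F(\cdot,\cdot)$ are finite. If $F^*$ were infinite, K\"onig's lemma would provide gates $k_1,k_2,\dots$ in $J_T$ with $k_{i+1}\in F(b_{k_i},k_i)$. Then $b_{k_1}\to b_{k_2}\to\cdots$ would be an infinite directed path, contrary to (\ref{paths}). So $\Omega$ is a finite union of bounded sets.

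(3) The tube $N_3(\ell_a)$ is covered by $Z(a,0)$ and the sets $S_k$, $Z_k$ with $b_k=a$. So it suffices to show that every $k\in J_T$ belongs to some $F^*(a,0)$. If there is no $i<k$ with $b_i=a_k$, then $k\in F(a_k,0)$. Otherwise $k\in F(b_i,i)$ for the largest such $i$, and we conclude by induction on $k$.
\end{proof}

\subsection{Trees without a branch}

\begin{proof}[Proof of Theorem \ref{tree-thm}{\rm(1)}]
Suppose that $T$ has no branch and let $u$ be an entire solution for $\rho_T$. Let us say that $b$ \emph{carries} the gate $j$ if $b_j=b$.

Each $b\in\I_T$ carries only finitely many active gates. Indeed, let $a$ be the detector of $b$. With at most one exception, the gates $j$ carried by $b$ satisfy $a_j=a$. If such a gate is active, then $u(o_a)\ge A_{j-1}\ge j$, by Proposition \ref{gates}(2).

Assume that some gate is active. By (\ref{paths}), there is $b\in\I_T$ which carries an active gate and from which no other index carrying an active gate can be reached by a directed path. Let $j$ be the last active gate carried by $b$. Then no gate $k$ with $(b,j)\prec k$ is active. By Lemma \ref{regions}(1) and Proposition \ref{gates},
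\[
u\le\max(C_j,c_0+1)\le A_j\quad\text{on }\partial\Omega(b,j).
\]
The set $\Omega(b,j)$ is bounded and contains $y_j$. The maximum principle gives $u(y_j)\le A_j$, a contradiction.

So no gate is active. Then $u\le c_0+1$ on $P_0$ and on all $S_k$, $k\in J_T$. By Lemma~\ref{regions} and the maximum principle, $u\le c_0+1$ on $\Rd$. Finally, $u=0$, by Lemma \ref{bounded}.
\end{proof}

\subsection{Trees with a branch}

\begin{proof}[Proof of Theorem \ref{tree-thm}{\rm(2)}]
Let $(s_n)$ be a branch of $T$. For $n\in\N$ let $j_n$ be the unique gate with the arrow $(s_{n-1},0)\to(s_n,0)$. Then $j_1<j_2<\cdots$.

\emph{Step 1. Approximate solutions.} Fix $n$ and put $m:=j_n$. Let $\psi\ge0$, $\psi\not\equiv0$, be continuous on $\partial H_m$ with compact support in $N_1(\ell_{b_m})$. For $t>0$, the solution for $\rho_T$ on $H_m$ with boundary values $t\psi$ is $m$-admissible. It is positive and harmonic on the cylinder $N_1(\ell_{b_m})\cap\{z_m+10<x_1<3z_m/2\}$, so its value at $y_m$ tends to infinity with $t$. We fix $t$ such that this value is at least $A_m$, and call the solution~$u_n$.

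If $2\le i\le n$, then $y_{j_{i-1}}\in E_{j_i}$ and $A_{j_i-1}\ge A_{j_{i-1}}$. Applying Proposition \ref{gates}(2) to $j_n,j_{n-1},\dots,j_1$ in turn, we obtain
\begin{equation}\label{lower}
u_n(y_{j_i})\ge A_{j_i}\quad\text{and}\quad u_n\ge1\text{ on }E_{j_i},\qquad1\le i\le n .
\end{equation}

\emph{Step 2. If a gate $j<m$ is active for $u_n$, then $(b_j,j)\prec m$.} Suppose not, and let $j$ be the largest exception. By transitivity, every gate $k\le m$ with $(b_j,j)\prec k$ is smaller than $m$ and is not active. Let $\Omega:=\Omega(b_j,j)$. The set $\Omega\cap H_m$ is bounded, because $Z_k\cup N_3(\Gamma_k)$ does not meet $\ov H_m$ for $k>m$. As before, Lemma \ref{regions}(1) and Proposition \ref{gates} show that $u_n\le A_j$ on $\partial\Omega\cap H_m$.

We claim that $\ov\Omega$ does not meet $\supp\psi$. The closures of the sets $N_3(\Gamma_k)$ miss $\partial H_m$. If $b_j=b_m$, then $\lambda(b_j,j)\le m$, so the closure of $Z(b_j,j)$ misses $\supp\psi$ in any case. If $\ov Z_k$ meets $\supp\psi$, then $b_k=b_m$ and $k\le m<\lambda(b_k,k)$, that is, $k=m$. But $m\notin F^*(b_j,j)$. This proves the claim, and so $u_n=0$ on $\ov\Omega\cap\partial H_m$. The maximum principle now yields $u_n(y_j)\le A_j$, a contradiction.

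\emph{Step 3. Bounds independent of $n$.} Let $b=(s,k)\in\I_T$. We show that, for all sufficiently large $j$, there is no $n$ with $(b,j)\prec j_n$. If $s$ does not belong to the branch, then no directed path leads from $b$ to any $(s_n,0)$. If $s=s_i$, let $j>j_{i+1}$. Then $(b,j)\prec j_n$ would imply $n>i+1$. A directed path from $b$ to $(s_n,0)$ must use the arrow $(s_i,0)\to(s_{i+1},0)$. However, this arrow occurs only at the gate $j_{i+1}<j$.

Thus, by Step 2, a sufficiently large gate $j$ carried by $b$ is not active for any $u_n$ with $j_n>j$. By Proposition \ref{gates}(3), all these $u_n$ are bounded by $M_j$ on $D_j$. The sets $D_j$ obtained in this way increase to $N_3(\ell_b)$. A bounded set meets only finitely many tubes, and its part outside the tubes of $\I_T$ lies in some $P_j$, where $u_n\le C_j$. Hence, on every bounded set, the functions $u_n$ with $n$ large are defined and uniformly bounded.

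A subsequence converges locally uniformly to an entire solution $u$. By (\ref{lower}), $u\ge1$ on $B(w_{j_n},z_{j_n}/10)$ for every $n$. Since $|w_j|\le2z_j$, we may take $\xi_n:=w_{j_n}$ and $r_n:=z_{j_n}$.
\end{proof}

\subsection{A single tube}

The following lemma completes the proof of Theorem \ref{tree-thm}.

\begin{lemma}
The function $\rho_+$ vanishes on an unbounded connected open set and belongs to $\E$.
\end{lemma}

\begin{proof}
Let $b:=(\emptyset,0)$. For every $m\in\N$, the function $\rho_+=\sigma_b$ vanishes on the convex set $Y_m:=N_{\eta_m}(\ell_b)\cap H_m$. The union of these sets is unbounded, connected and open.

Let $\psi\ge0$, $\psi\not\equiv0$, be continuous on $\partial H_m$ with compact support in $N_{\eta_m}(\ell_b)$. Consider the solution for $\rho_+$ on $H_m$ with boundary values $t\psi$. Its value at $o_b$ is continuous in $t$ and vanishes for $t=0$. It is unbounded in $t$, since the solution is harmonic on $Y_m$. So there is a solution $v_m$ on $H_m$ with $v_m(o_b)=1$.

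Fix a gate $k$ with $b_k=b$. By Harnack's inequality on $Y_k$, the numbers $v_m(y_k)$, $m>k$, are bounded. By Lemma \ref{KO}, $v_m\le c_0$ on $H_k\setminus N_3(\ell_b)$. Lemma \ref{domar} and the maximum principle then bound these functions uniformly on $D_k$. As $k$ may be arbitrarily large, a subsequence converges to an entire solution $v$ with $v(o_b)=1$.
\end{proof}

\section{The case where $\rho$ has no zeros}\label{sec:pos}

In this section $\rho$ is continuous and strictly positive, and $f$ is convex and satisfies~(\ref{growth}). Let $q':=q/(q-1)$.

By Lemma \ref{KO}, the solutions on $B(0,R)$ with boundary values $k$ increase, as $k\to\infty$, to a solution $U_R$ which tends to infinity at the boundary. Let $R'>R$ and let $v\ge0$ be such that $v,f(v)\in L^1_{\rm loc}(B(0,R'))$. Then
\begin{equation}\label{below}
\Delta v\ge\rho f(v)\text{ on }B(0,R')\quad\Longrightarrow\quad v\le U_R\text{ a.e.\ on }B(0,R).
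\end{equation}
Indeed, $v$ is subharmonic, hence essentially bounded on $B(0,R)$. By Kato's inequality, $(v-U_R)^+$ is subharmonic, and it has compact support in $B(0,R)$.

Consequently, the functions $U_R$ decrease to an entire solution $U$ which majorizes all entire subsolutions (cf.\ \cite{CN}). Since $f(t)/t$ is bounded near $0$, either $U=0$ or $U>0$. Problem B asks which of the two occurs.

Fix a continuous function $g\ge0$, $g\not\equiv0$, with compact support. We define
\begin{gather*}
J(\zeta):=\int\sup_{t\ge0}\bigl\{t\,(\Delta\zeta+g)-\zeta\rho f(t)\bigr\}\,dx,\\
\capa(\rho):=\inf\{J(\zeta)\colon\zeta\in C_c^2(\Rd),\ \zeta\ge0\}.
\end{gather*}
For $f(t)=t^q$, the integrand is a constant multiple of $((\Delta\zeta+g)^+)^{q'}(\rho\zeta)^{1-q'}$. Non-existence for $\capa(\rho)=0$ is the test function method, see \cite{MP}. We show that this method is sharp. The duality argument is in the spirit of Baras and Pierre~\cite{BP}, who treated source terms.

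\begin{theorem}\label{cap-thm}
We have $\capa(\rho)=\int gU\,dx$. In particular, Problem B has a solution if and only if $\capa(\rho)>0$.
\end{theorem}

\begin{proof}
For every $\zeta$ as above,
\[
\int gU=\int\bigl(U(\Delta\zeta+g)-\zeta\rho f(U)\bigr)\le J(\zeta).
\]
For the converse let $\gamma<\capa(\rho)$ and $\ve>0$, and take $R$ with $\supp g\subset B(0,R)$. Put $B:=B(0,R+1)$ and $\zeta_0:=(((R+1)^2-|x|^2)^+)^m$, where $m>2q'$ is an integer. Then $\zeta_0\in C_c^2(\Rd)$ and $\int_B|\Delta\zeta_0|^{q'}\zeta_0^{1-q'}<\infty$. So $v\mapsto\int v\Delta\zeta_0$ is a bounded functional on the reflexive space $X:=L^q(B,\zeta_0\,dx)$.

Let $K$ be the convex set of all $v\in X$ with $v\ge0$ and $\int\zeta_0f(v)<\infty$. For $v\in K$ and $0\le\psi\in C_c^2(B)$, we define
\[
\Lambda_\psi(v):=\int\bigl(v(\Delta\zeta+g)-\zeta\rho f(v)\bigr),\qquad\text{where }\zeta:=\ve\zeta_0+\psi .
\]
This is real, concave in $v$ and affine in $\psi$. Maximizing the integrand pointwise over larger and larger finite sets of values $t$, we see that $\sup_K\Lambda_\psi=J(\zeta)>\gamma$. By Fatou's lemma, the convex sets $K_\psi:=\{v\in K\colon\Lambda_\psi(v)\ge\gamma\}$ are closed in $X$. By (\ref{growth}), there are $C,c>0$, independent of $\ve$, such that
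\begin{equation}\label{coercive}
\Lambda_0(v)\le\int gv+\ve\bigl(C-c\|v\|_X^q\bigr).
\end{equation}
Hence $K_0$ is bounded, and so it is weakly compact.

Finitely many sets $K_{\psi_1},\dots,K_{\psi_n}$ always have a common point. Otherwise the convex set of all $t\in\R^n$ such that, for some $v\in K$, $t_i\le\Lambda_{\psi_i}(v)$ for all $i$, would be disjoint from $[\gamma,\infty)^n$. A separating hyperplane would then yield a convex combination $\psi$ of the $\psi_i$ with $\Lambda_\psi\le\gamma$ on $K$, which is impossible.

So some $v$ belongs to all the sets $K_\psi$. Replacing $\psi$ by $t\psi$ and letting $t\to\infty$, we get $\Delta v\ge\rho f(v)$ on $B$. By (\ref{below}) and (\ref{coercive}), $\gamma\le\Lambda_0(v)\le\int gU_R+\ve C$. It remains to let $\ve\to0$, $R\to\infty$ and $\gamma\uparrow\capa(\rho)$.
\end{proof}

For powers there is an equivalent condition which involves only linear equations. Let $G^V$ denote the Green operator of $\Delta-V$ on $\Rd$. For $V=0$, the condition below is the familiar sufficient condition for Problem A.

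\begin{corollary}\label{linear}
Let $f(t)=t^q$ and let $\rho>0$ be locally H\"older continuous. Then $\capa(\rho)>0$ if and only if there are a locally H\"older continuous $V\ge0$ and a function $h>0$ with $\Delta h=Vh$ on $\Rd$ such that
\[
G^{qV}(\rho h^q)<\infty .
\]
\end{corollary}

\begin{proof}
If $U>0$, take $V:=\rho U^{q-1}$ and $h:=U$. Then $(qV-\Delta)U=(q-1)\rho h^q$, and hence $G^{qV}(\rho h^q)\le U/(q-1)$.

Conversely, let $w:=G^{qV}(\rho h^q)$ be finite, so that $w>0$ and $\Delta w=qVw-\rho h^q$. Put $v:=h^{q'}w^{1-q'}$. The function $(s,t)\mapsto s^{q'}t^{1-q'}$ is convex on $(0,\infty)^2$, and $(q'-1)q=q'$. Therefore
\[
\Delta v\ge v\Bigl(q'\frac{\Delta h}h-(q'-1)\frac{\Delta w}w\Bigr)=(q'-1)\rho v^q .
\]
A small multiple of $v$ is thus a subsolution, and $U>0$, by (\ref{below}).
\end{proof}

\section{The case of the fractional Laplacian}\label{sec:riesz}

Now let $d\ge1$, $0<\alpha<2\wedge d$ and $L:=-(-\Delta)^{\alpha/2}$, with jump kernel $\mathcal A|x-y|^{-d-\alpha}$. Let $\vp\colon\Rd\times[0,\infty)\to[0,\infty)$ be Borel measurable and locally bounded. We assume only that each $\vp(x,\cdot)$ is continuous, increasing and zero at $0$. Put
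\[
\|u\|:=\int|u(y)|(1+|y|)^{-d-\alpha}\,dy .
\]
In this section an \emph{entire solution} is a continuous $u\ge0$ with $\|u\|<\infty$ and $Lu=\vp(\cdot,u)$ on $\Rd$ in the sense of distributions. The operators $G_D$ now refer to $L$.

For $R>0$ and $c\ge0$ there is a unique continuous $u_{R,c}\ge0$ such that
\[
-Lu_{R,c}+\vp(\cdot,u_{R,c})=c\ \text{ on }B(0,R),\qquad u_{R,c}=0\ \text{ outside }B(0,R)
\]
(see \cite[Sections 4 and 5]{BH}). It increases with $R$ and $c$, it decreases when $\vp$ increases, and $|u_{R,c}-u_{R,c'}|\le|c-c'|\,G_{B(0,R)}1$. So we may define
\[
\theta(\vp):=\lim_{c\downarrow0}\ \lim_{R\to\infty}\|u_{R,c}\|\in[0,\infty].
\]

\begin{theorem}\label{riesz}
Every entire solution $v$ satisfies $\|v\|\le\theta(\vp)$. For each $t$ with $0<t<\theta(\vp)$, there is an entire solution $u$ with $\|u\|=t$. In particular, there is an entire solution $u\not\equiv0$ if and only if $\theta(\vp)>0$.
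\end{theorem}

Thus solvability persists when $\vp$ is decreased. For $\vp(x,t)=\rho(x)f(t)$, $\rho\in\Co$, it is also a Borel condition, since $\|u_{R,c}\|$ depends continuously on $\rho$. So neither part of Theorem \ref{main-thm} has an analogue for $L$.

We borrow two ideas from the linear theory of Bogdan, Kulczycki and Kwa\'snicki \cite{BKK}. The first is that mass escaping to infinity acts as a constant source. The second is to average the Poisson kernels of the balls $B(0,s)$ over $2r<s<3r$. For $|x|<r$ these kernels are at most $Cs^\alpha(|y|^2-s^2)^{-\alpha/2}|y|^{-d}$, $|y|>s$. Hence, if $v\ge0$ is continuous, $\|v\|<\infty$ and $Lv\ge-c$ on $B(0,4r)$ with $c\ge0$, then
\begin{equation}\label{sup}
\sup_{B(0,r)}v\le Cr^\alpha\Bigl(c+\int_{|y|>2r}v(y)|y|^{-d-\alpha}\,dy\Bigr).
\end{equation}
Here and below, $C$ denotes constants depending only on $d$ and $\alpha$.

\begin{proof}[Proof of Theorem \ref{riesz}]
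Let $v$ be an entire solution and $c>0$. Put
\[
\tau_R:=\int_{|y|>2R}v(y)|y|^{-d-\alpha}\,dy,\qquad m_R:=\sup_{B(0,2R)}v .
\]
Then $\tau_R\to0$ as $R\to\infty$, and $m_R\le CR^\alpha\tau_R$, by (\ref{sup}). Fix $\kappa\in C_c^\infty(B(0,1))$ with $0\le\kappa\le1$ and $\kappa=1$ on $B(0,1/2)$. The function
\[
v_R:=v1_{B(0,2R)}-m_R\bigl(1-\kappa(\cdot/R)\bigr)
\]
satisfies $v_R\le0$ outside $B(0,R)$ and $Lv_R\ge\vp(\cdot,v)-C\tau_R$ on $B(0,R)$. Let $R$ be so large that $C\tau_R\le c$. On the open subset $\{v_R>u_{R,c}\}$ of $B(0,R)$ we have $v>u_{R,c}$, hence $L(v_R-u_{R,c})\ge0$. By the maximum principle, this set is empty. Thus $v\le u_{R,c}$ on $B(0,R/2)$. Letting $R\to\infty$ and then $c\to0$, we obtain $\|v\|\le\theta(\vp)$.

Now let $0<t<\theta(\vp)$. For $k\in\N$ choose $R_k\ge k$ with $\|u_{R_k,1/k}\|>t$, and then $c_k\in(0,1/k)$ such that $u_k:=u_{R_k,c_k}$ has norm $t$. By (\ref{sup}), the sequence $(u_k)$ is locally bounded. On each ball $B$ and for large $k$, the function $u_k$ is the sum of its Poisson integral and $G_B(c_k-\vp(\cdot,u_k))$. So the sequence is locally equicontinuous, and we may assume that it converges locally uniformly to a function $u$. By Fatou's lemma, $\delta:=t-\|u\|\ge0$.

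For $\psi\in C_c^\infty(\Rd)$, the continuous function $(1+|y|)^{d+\alpha}L\psi(y)$ tends to $\mathcal A\int\psi$ at infinity. Therefore $\int u_kL\psi\to\int uL\psi+\mathcal A\delta\int\psi$, which means that
\[
-Lu+\vp(\cdot,u)=\mathcal A\delta\quad\text{on }\Rd .
\]
If $\delta>0$, the maximum principle gives $u_{R,\mathcal A\delta}\le u$ for every $R$. Then $\theta(\vp)\le\|u\|\le t$, contrary to the choice of $t$. So $\delta=0$, and $u$ is an entire solution with $\|u\|=t$.
\end{proof}

\end{document}
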